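\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\proof}{\noindent\emph{Proof.}\ \ }
\newcommand{\qed}{~~$\Box$\medskip}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cM}{{\cal M}}
\begin{document}
\sloppy

\title{Bounding polynomially searchable neighbourhoods\\ for the TSP and the QAP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the size of the families of permutations over which the travelling
salesman problem (TSP) and the quadratic assignment problem (QAP) can be solved
in polynomial time. Such families are called polynomially searchable
neighbourhoods. They underlie many tractable special cases; for example, the TSP
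on (permuted) Demidenko matrices is solved by searching the pyramidal tours.
In 2000, Deineko and Woeginger asked whether the QAP has any exponential
neighbourhood of this kind, and how large such a neighbourhood can be for the TSP.
We assume only that NP does not have polynomial-size circuits.
For the QAP we settle the question: for no $\delta>0$ is there a polynomially
searchable neighbourhood of size $2^{n^\delta}$. For the TSP we show that there
is a constant $\alpha<1$ such that no polynomially searchable neighbourhood has
size $(\alpha n)!$, even for symmetric matrices. The earlier bound was within a
polynomial factor of $n!$.

\medskip\noindent{\bf Keywords.}
Combinatorial optimization, travelling salesman problem, quadratic assignment
problem, exponential neighbourhoods, tractable special cases.
\end{abstract}

\section{Introduction}

Many hard problems ask for a best permutation. Let $\cS_n$ be the set of
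permutations of $[n]=\{1,\ldots,n\}$. Given an $n\times n$ matrix $C$, the
\emph{travelling salesman problem (TSP)} asks for a $\pi\in\cS_n$ minimizing
\[ f^C_{TSP}(\pi)=\sum_{i=1}^{n-1}c_{\pi(i)\pi(i+1)}+c_{\pi(n)\pi(1)}. \]
The \emph{Path-TSP} omits the last term and prescribes $\pi(1)$ and $\pi(n)$.
Given two matrices $A$ and $B$, the \emph{quadratic assignment problem (QAP)}
minimizes
\[ f^{A,B}_{QAP}(\pi)=\sum_{i=1}^n\sum_{j=1}^n a_{\pi(i)\pi(j)}\,b_{ij}. \]
All three problems are NP-hard, and a long line of work looks for matrices that
make them easy; see \cite{BSurv,Cela,DKTW}.

The model result is due to Demidenko \cite{Demi,GLS}. It has two independent
ingredients. First, certain inequalities on $C$ guarantee that some optimal tour
is \emph{pyramidal}: it visits some cities in increasing order and the others in
decreasing order. Second, a shortest pyramidal tour can be found in $O(n^2)$ time
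for \emph{every} matrix, although there are exponentially many such tours.
\c{C}ela, Deineko and Woeginger \cite{CDW} freed the first ingredient from the
numbering of the cities, by recognising permuted Demidenko matrices in $O(n^4)$
time. The second ingredient is a family of permutations that is fixed before the
matrix is seen. It is natural to ask how far this method can be pushed: can the
pyramidal tours be replaced by a family that is almost as large as $\cS_n$, and
is there any counterpart for the QAP?

A \emph{neighbourhood} is a sequence $\cF=(\cF_n)$ of non-empty sets
$\cF_n\subseteq\cS_n$. For each of our objective functions $f$ it defines the
following problem.
\begin{center}
\fbox{\begin{minipage}{11.3cm}\smallskip
\textbf{Problem:} {\sc Search}-$\cF$\\[1ex]
\textbf{Instance:} An integer $n$ and the $n\times n$ matrices defining $f$.\\[1ex]
\textbf{Task:} Compute $\min\{f(\pi)\colon \pi\in\cF_n\}$.\smallskip
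\end{minipage}}
\end{center}
The neighbourhood is \emph{polynomially searchable} if this problem can be solved
in polynomial time. Such neighbourhoods are also the basis of very large-scale
local search \cite{AEOP}.

Deineko and Woeginger \cite{DW} studied these problems systematically. For the
QAP, every exponential neighbourhood they examined turned out to be NP-hard to
search, and they asked whether this is always so. For the TSP, the assignment
neighbourhood of Sarvanov and Doroshko \cite{SD} is polynomially searchable and
has about $(n/2)!$ members. Its refinements \cite{DW,Gutin} are larger, but still
have size $n^{n/2+o(n)}$. Deineko and Woeginger asked whether size $(\alpha n)!$
is possible for some $\alpha>1/2$, and they conjectured that a constant fraction
of all tours is not. Gutin and Yeo \cite{GY03} proved this conjecture for the
asymmetric TSP under the assumption $\mathrm{NP}\not\subseteq\mathrm{P/poly}$.
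More precisely, they excluded size $\beta(n-d)!$ for all constants $\beta>0$ and
$d$. To our knowledge this has remained the best upper bound. The much larger
domination numbers of certain heuristics \cite{GY02} concern a different notion,
in which the set of permutations may depend on the instance.

We prove the following two results under the same assumption.
\begin{itemize}
\item For no $\delta>0$ does the QAP have a polynomially searchable neighbourhood
of size at least $2^{n^\delta}$ (Theorem~\ref{thm:qap}). This answers the first
question.
\item The symmetric TSP has no polynomially searchable neighbourhood of size at
least $n^{(1-\varepsilon)n}$, where $\varepsilon=10^{-8}$
(Theorem~\ref{thm:tsp}). This answers the second question negatively for all
$\alpha>1-\varepsilon$. The range $1/2<\alpha\le1-\varepsilon$ remains open.
\end{itemize}
Nothing is assumed about the neighbourhoods except their size.

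The proof for the QAP is short. It uses the Sauer--Shelah lemma, in the spirit of
the work of Papadimitriou, Schapira and Singer \cite{PSS} on mechanism design.
That approach does not suffice for the TSP. There the objective is linear, so
hardness has to come from constraints, and we do not know the constraints that
define $\cF_n$. Our main idea is to \emph{splice} pieces of different tours of
$\cF_n$ so that a single further edge would close a short cycle. If $\cF_n$
contains the spliced paths, then the absence of short cycles gives us a usable
constraint. If it does not, then this very failure is a usable constraint.
We borrow the conditioning argument of \cite{Mont,RT}, a simple form of dependent
random choice \cite{FS}, a second moment argument for spread distributions as in
\cite{MNSZ}, and Adleman's derandomization by advice \cite{Adl}.

\smallskip\noindent{\bf Organization of the paper.}
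Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:struct} finds
regular substructures in an arbitrary large neighbourhood.
Section~\ref{sec:red} turns them into reductions, and Section~\ref{sec:sum}
gives a summary.

\section{Definitions and notations}\label{sec:def}

\begin{definition}
{\sc Search}-$\cF$ is \emph{non-uniformly NP-hard} if some NP-complete problem can
be decided in polynomial time with an oracle for {\sc Search}-$\cF$ and an advice
string of polynomial length that depends only on the input size.
\end{definition}
If such a neighbourhood is polynomially searchable, then
$\mathrm{NP}\subseteq\mathrm{P/poly}$, and the polynomial hierarchy collapses
\cite{KL}.

We write $\Ent$ for Shannon entropy, and $\log$ is the natural logarithm. We use
the basic properties of entropy and Pinsker's inequality: two distributions with
relative entropy $K$ have total variation distance at most $\sqrt{K/2}$ \cite{CT}.

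\smallskip\noindent{\bf Notations for the TSP.}
Let $k$ be a sufficiently large integer, and put
\[ n=k^{25000},\qquad N=n^2,\qquad D=k^{22},\qquad \varepsilon=10^{-8}. \]
We have not tried to optimize these constants. Let $F\subseteq\cS_n$ satisfy
$|F|\ge n^{(1-\varepsilon)n}$. A tour is regarded as a set of $n$ undirected edges.

\begin{definition}
A set of edges is \emph{feasible} if it is contained in the tour of some
$\pi\in F$.
\end{definition}

A \emph{letter} is an ordered pair of cities, so there are $N$ letters. A
\emph{word} is a finite sequence of letters. Writing out its letters gives a
sequence of cities, and the word also stands for the set of edges between
consecutive cities of this sequence. For words $a,b$, we denote by $a\to b$ the
edge between the last city of $a$ and the first city of $b$. We use pairs because
a tour that contains a letter has only one further edge at each end of it. This
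lets us treat symmetric matrices.

Let $F'\subseteq F$ be non-empty. Choose $\pi\in F'$ and a starting position
uniformly at random, read the cities of $\pi$ cyclically, and group them into
pairs. This gives a stationary sequence $(\xi_i)_{i\in\mathbb Z}$ of letters. For a
word $a$ with $j$ letters put $p(a)=\Pr(\xi_1\cdots\xi_j=a)$. If $j\le k$ and
$p(a)>0$, then the cities of $a$ are distinct. A \emph{random word} is a copy of
$\xi_1\cdots\xi_k$.

\begin{definition}
A non-empty set $Q$ of $d$-tuples of letters is \emph{thick} if, for every tuple in
$Q$ and every coordinate, at least $N/D$ tuples of $Q$ agree with it in all the
other coordinates.
\end{definition}
A thick set has at least $(N/D)^d$ elements, and its projection to any non-empty
set of coordinates is thick.

\section{Structural properties of large neighbourhoods}\label{sec:struct}

The first lemma is all that we need for the QAP. It holds for every $n$.

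\begin{lemma}\label{lem:shatter}
Let $\emptyset\ne\cF_n\subseteq\cS_n$ and $b=\lceil\log_2(n+1)\rceil$. There are
$I,J\subseteq[n]$ with $|J|=\lfloor b^{-2}\log_2|\cF_n|\rfloor$ such that every
subset of $J$ has the form $\pi(I)\cap J$ with $\pi\in\cF_n$.
\end{lemma}
\proof
For $1\le h\le b$, let $I_h$ consist of the $i\in[n]$ whose $h$-th binary digit
is $1$. A permutation is determined by the images of $I_1,\ldots,I_b$. So one of
these sets, say $I$, has at least $|\cF_n|^{1/b}$ different images under $\cF_n$.
For $d=\lfloor b^{-2}\log_2|\cF_n|\rfloor$ this number is at least
$(n+1)^d>\sum_{i<d}\binom ni$. The Sauer--Shelah lemma \cite{Sauer,Shelah} states
that any family of more than $\sum_{i<d}\binom ni$ subsets of $[n]$ induces all
subsets on some set of size $d$.
\qed

We turn to the TSP. The next lemma says that many independently chosen pieces of
tours fit into one tour.

\begin{lemma}\label{lem:free}
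The subfamily $F'\subseteq F$ can be chosen so that
\begin{itemize}
\item[(i)] the union of $k^{8000}$ independent random words is feasible with
probability at least $1/2$, and
\item[(ii)] $\Ent(\xi_0\mid\xi_1,\ldots,\xi_k)\ge\log N-10^{-3}\log k$.
\end{itemize}
\end{lemma}
\proof
Put $R=k^{8000}$ and $T=\lceil100R^2k\log N\rceil$. Draw $\pi$ uniformly from $F$,
and read words $W_1,W_2,\ldots$ of $k$ letters from it, at independent uniform
starting positions. These words are exchangeable, so
$h_j=\Ent(W_{j+1}\mid W_1,\ldots,W_j)$ is non-increasing in $j$, with values in
$[0,k\log N]$. Hence $\sum_{j<T}(h_j-h_{j+R})\le Rk\log N$, and some $j<T$
satisfies $h_j-h_{j+R}\le1/(100R)$.

Given $W_1,\ldots,W_j$, the permutation $\pi$ is uniform on the set $F'$ of
members of $F$ from which these words can be read. Let $K$ be the relative entropy
of the conditional law of $(W_{j+1},\ldots,W_{j+R})$ with respect to the product
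of its marginals. By the chain rule,
\[ \E K=\sum_{i=0}^{R-1}(h_j-h_{j+i})\le1/100 . \]
So $K\le1/2$ with probability at least $0.98$. The tuple $(W_1,\ldots,W_j)$ has at
most $N^{kT}$ outcomes, and each has probability at most $|F'|/|F|$ for its own
$F'$. So $|F'|\ge\frac12|F|N^{-kT}$ with probability at least $1/2$. Fix an outcome
with both properties. The union of $W_{j+1},\ldots,W_{j+R}$ is always feasible, and
Pinsker's inequality gives (i).

As $kT\log N=o(n)$, we have $\log|F'|\ge(1-\varepsilon)n\log n-o(n)$. The letters
$\xi_1,\ldots,\xi_{\lceil n/2\rceil}$ and the starting position determine $\pi$.
If $h$ denotes the entropy in (ii), then stationarity gives
\[ \log|F'|-\log n\le\Ent(\xi_1,\ldots,\xi_{\lceil n/2\rceil})
\le k\log N+\lceil n/2\rceil h . \]
Thus $h\ge(1-\varepsilon)\log N-o(1)$. Since
$\varepsilon\log N=5\cdot10^{-4}\log k$, (ii) follows.
\qed

From now on $F'$ is this subfamily. We next find many paths $s\mu t$ in tours of
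$F'$ whose closing edge $t\to s$ is frequently used by other tours of $F'$.

\begin{lemma}\label{lem:back}
There are an integer $\ell$ with $1\le\ell\le k-3$, a set $\cM$ of words of $\ell$
letters with $\sum_{\mu\in\cM}p(\mu)\ge1/D$, and a thick set $Q_\mu$ of quadruples
for every $\mu\in\cM$, such that all $(z,s,t,w)\in Q_\mu$ satisfy
\begin{equation}\label{eq:heavy}
p(zs\mu t)\ge\frac{p(\mu)}{DN^3}>0\qquad\mbox{and}\qquad p(wts)\ge\frac1{DN^3}.
\end{equation}
\end{lemma}
\proof
\emph{Step 1: most positions are good.}
Fix a position $i$. Let $q_j$ be the conditional probability of the letter $\xi_i$
given the $j$ letters after it, evaluated at the actual letters. By
Lemma~\ref{lem:free}(ii), $\E\log(Nq_k)\le10^{-3}\log k$. As
$\Pr(Nq_k<x)\le x$ for all $x>0$, the negative part of $\log(Nq_k)$ has
expectation at most $1$. Markov's inequality gives $\Pr(Nq_k>k)\le0.002$.
Moreover $\E(q_j/q_k)\le1$, so $\Pr(q_j>k^2q_k)\le k^{-2}$ for $0\le j\le k$. By
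stationarity, Lemma~\ref{lem:free}(ii) and these estimates also hold for the
letters before $\xi_i$. Call $i$ \emph{smooth} if the conditional probability of
$\xi_i$, given the $j$ letters after it or the $j$ letters before it, is at most
$k^3/N$ for all $0\le j\le k$. Then $i$ is smooth with probability at least
$0.995$.

Call a word $a$ of three letters \emph{heavy} if $p(a)\ge1/(kN^3)$. Let $\Gamma$
be the set of pairs $(t,s)$ such that $wts$ is heavy for at least $N/k^{10}$
letters $w$. The word $\xi_{i-2}\xi_{i-1}\xi_i$ fails to be heavy with probability
at most $1/k$. If its three positions are smooth, its $p$-value is at most
$k^9/N^3$. At most $N^3/k^{10}$ heavy words end with a pair outside $\Gamma$.
Call $i$ \emph{good} if $i-1$ and $i$ are smooth and $(\xi_{i-1},\xi_i)\in\Gamma$.
It follows that $i$ is good with probability at least $1-0.015-2/k\ge0.98$.

\smallskip
\emph{Step 2: there is a closing edge.}
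Consider the $k'=\lfloor k/3\rfloor$ positions $3,6,\ldots,3k'$, and put
$b=\lceil k'/2\rceil$. With probability at least $0.96$, at least $b$ of them are
good. Call a word $x_1\cdots x_k$ \emph{triangular} if some set $I$ of $b$ of these
positions satisfies
\[ (x_{i-1},x_i)\in\Gamma\ \mbox{ for } i\in I,\qquad
   (x_{j-1},x_i)\notin\Gamma\ \mbox{ for } i<j \mbox{ in } I. \]
Then the letters $x_{i-1}$ with $i\in I$ are distinct. The word is determined by
$I$, the unordered set $U$ of these $b$ letters, and its letters in the other
positions. Indeed, for the smallest $i\in I$ the letter $x_{i-1}$ is the only
$t\in U$ with $(t,x_i)\in\Gamma$; remove it from $U$ and continue. So there are at
most $2^kN^k/b!\le N^kk^{-k/7}$ triangular words. If a random word is triangular
with probability $\tau$, then
\[ k\log N-10^{-3}k\log k\le\Ent(\xi_1,\ldots,\xi_k)
   \le\log2+k\log N-\tfrac17\tau k\log k , \]
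and so $\tau\le0.01$. Hence with probability at least $0.95$ there are good
positions $i<j$ among $3,6,\ldots,3k'$ with $(\xi_{j-1},\xi_i)\in\Gamma$. Fix a
pair $(i,j)$ for which this happens with probability at least $8/k^2$.

\smallskip
\emph{Step 3: counting.}
Put $\ell=j-i-2$ and write $\xi_{i-1}\cdots\xi_{j-1}=zs\mu t$, where $\mu$ has
$\ell$ letters. On the event just found, the positions of $t$, $s$ and $z$ are
smooth, so $p(zs\mu t)\le k^9p(\mu)/N^3$. The inequality
$p(zs\mu t)<k^{-2}p(\mu)/N^3$ has probability at most $k^{-2}$. For a word $\mu$
with $p(\mu)>0$, let $T_\mu$ be the set of triples $(z,s,t)$ with
\[ (t,s)\in\Gamma\qquad\mbox{and}\qquad k^{-2}\le N^3p(zs\mu t)/p(\mu)\le k^9 . \]
We have shown that $\sum_\mu p(\mu)\,|T_\mu|\,k^9/N^3\ge7/k^2$. As
$|T_\mu|\le N^3$, the set $\cM=\{\mu\colon|T_\mu|\ge N^3/k^{11}\}$ has probability
at least $6/k^{11}\ge1/D$.

For $\mu\in\cM$ there are at least $N^4/k^{21}$ quadruples $(z,s,t,w)$ with
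$(z,s,t)\in T_\mu$ and $wts$ heavy. They all satisfy (\ref{eq:heavy}). As long as
some choice of three coordinates has at least one but fewer than $N/D$
completions, delete these completions. Each of the $4N^3$ choices is treated at
most once, so fewer than $4N^4/k^{22}$ quadruples are deleted. The remaining set
$Q_\mu$ is non-empty and thick.
\qed

\section{Reductions for searching large neighbourhoods}\label{sec:red}

We first deal with the QAP.

\begin{theorem}\label{thm:qap}
Let $\delta>0$, and let $|\cF_n|\ge2^{n^\delta}$ for all large $n$. Then
{\sc Search}-$\cF$ for the QAP is non-uniformly NP-hard. This holds even for
symmetric $0$-$1$ matrices, with $B$ a permuted Demidenko matrix that depends only
on $\cF_n$.
\end{theorem}
\proof
We reduce from {\sc Max-Cut} \cite{GJ}. For a graph $G$ with $m$ vertices choose
$n$, polynomial in $m$, so large that Lemma~\ref{lem:shatter} gives $|J|\ge m$.
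The advice is $(I,J)$. Identify the vertices of $G$ with elements of $J$. Put
$a_{uv}=0$ if $u=v$ or $uv$ is an edge of $G$, and $a_{uv}=1$ otherwise. Put
$b_{ij}=1$ if exactly one of $i,j$ lies in $I$, and $b_{ij}=0$ otherwise. When $I$
is listed first, the entries of $B$ do not decrease away from the diagonal, so $B$
is a permuted Demidenko matrix \cite{CDW}. Now
\[ f^{A,B}_{QAP}(\pi)=2|I|(n-|I|)-2\,\mathrm{cut}_G(\pi(I)\cap J), \]
where $\mathrm{cut}_G(S)$ counts the edges of $G$ with exactly one end in $S$.
As $\pi$ runs through $\cF_n$, the set $\pi(I)\cap J$ runs through all subsets
of $J$.
\qed

The size condition can hardly be weakened, since a neighbourhood of size
$2^{n^{o(1)}}$ can be searched exhaustively by circuits of size $2^{n^{o(1)}}$.

\smallskip\noindent{\bf Switches.}
For the TSP we reduce from the following problem.
\begin{center}
\fbox{\begin{minipage}{11.3cm}\smallskip
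\textbf{Problem:} {\sc Partitioned-Sat}\\[1ex]
\textbf{Instance:} A set of Boolean variables and three partitions of it. The
classes of the $j$-th partition are called clauses of type $j$.\\[1ex]
\textbf{Task:} Is there an assignment in which every clause of type $1$ or $2$
contains a true variable, and every clause of type $3$ contains a false one?
\smallskip
\end{minipage}}
\end{center}
This problem is NP-complete. Indeed, take a formula in conjunctive normal form.
Replace each variable $x$ with $d$ occurrences by variables
$a_0,b_0,\ldots,a_d,b_d$, with clauses $\{a_i,b_i\}$ of type $1$ and
$\{b_i,a_{i+1}\}$ of type $3$, indices taken modulo $d+1$. These clauses hold if and
only if all $a_i$ are equal and $b_i=\neg a_i$. The original clauses become clauses
of type $2$, with $a_i$ or $b_i$ in place of the $i$-th occurrence of $x$,
according as it is positive or negative. The unused variables of $x$ form one more
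clause of type $2$. It is satisfied because it contains $a_0$ and $b_0$.

A variable will be represented by a choice between two edges.

\begin{definition}\label{def:switch}
A \emph{switch} consists of an edge set $P$, two edges $e$ and $g$, three
\emph{port sets} $Z^1,Z^2,Z^3$ of letters with distinct cities, and a
\emph{port edge} $f^j(c)$ for each $j$ and each $c\in Z^j$. The edge $f^j(c)$ joins
a city of $c$ to a city outside $c$. We require that no tour contains
$P\cup\{e,f^j(c)\}$ for $j\in\{1,2\}$, and that no tour contains
$P\cup\{g,f^3(c)\}$. For $c_j\in Z^j$, the sets
\[ P\cup\{g,\,c_1,f^1(c_1),\,c_2,f^2(c_2)\}\qquad\mbox{and}\qquad
   P\cup\{e,\,c_3,f^3(c_3)\} \]
are called a \emph{$g$-state} and an \emph{$e$-state}.
\end{definition}
Given a distribution $\lambda$ on switches, a \emph{random} $g$-state or $e$-state
is obtained by drawing a switch from $\lambda$ and then drawing the letters
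$c_j\in Z^j$ uniformly and independently.

\begin{lemma}\label{lem:switch}
Let $L\ge1$ be an integer and $r=k^4L^7$. Let $X$ be an edge set and $\lambda$ a
distribution on a finite set of switches with the following properties.
\begin{itemize}
\item[(a)] All port sets have at least $N/L$ letters. For each $j$, the port edges
$f^j(c)$ of all switches use the first city of $c$, or they all use the second.
\item[(b)] For every switch, $X\cup P\cup\{e,g\}$ is infeasible.
\item[(c)] There are distributions $\rho_g,\rho_e$ on edge sets such that the laws
of the random $g$-state and $e$-state are pointwise at most $L\rho_g$ and
$L\rho_e$. Moreover, the union of $X$ with $r$ independent samples from each of
$\rho_g,\rho_e$ is feasible with probability at least $1/L$.
\end{itemize}
Then, with advice and time polynomial in $n$, we can decide all instances of
{\sc Partitioned-Sat} with at most $k$ variables by computing shortest tours in $F$
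for $k^2$ symmetric matrices.
\end{lemma}
\proof
\emph{The advice.}
A switch \emph{accepts} a triple $c=(c_1,c_2,c_3)$ if $c_j\in Z^j$ for all $j$.
Let $d(c)$ be the $\lambda$-probability of this event. Call $c$ \emph{common} if
$d(c)\ge\theta:=1/(10kL^3)$. Draw a switch, and then a uniform triple that it
accepts. By (a), each $c$ is obtained with probability at most $d(c)L^3/N^3$. So
the triple fails to be common with probability at most $\theta L^3=1/(10k)$. Fix a
switch $\omega_0$ for which this bound holds conditionally.

A \emph{table} is generated as follows. For $j\le3$ and $h\le k$, draw a letter
$c^j_h$ uniformly from the $j$-th port set of $\omega_0$. Then, for each $i\le k$
and each $(h_1,h_2,h_3)$ for which $(c^1_{h_1},c^2_{h_2},c^3_{h_3})$ is common,
draw a switch from $\lambda$ conditioned on accepting this triple. All draws are
otherwise independent.

\smallskip
\emph{The matrix.}
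Take an instance with variables $1,\ldots,m$, where $m\le k$, and with $q$ clauses.
Give the $h$-th clause of type $j$ the letter $c^j_h$. Each variable $i$ lies in
three clauses, and looks up its switch $\omega_i$ in the table. If some triple is
not common, the table answers ``no''. Otherwise let $\Pi$ be the union of $X$, the
sets $P$ of the $\omega_i$, and the letters of the clauses. We give rewards to
edges; several rewards for one edge add up.
\begin{itemize}
\item Each edge of $\Pi$ receives $5k$.
\item For each variable $i$, each edge of the set $\{e,g\}$ of $\omega_i$
receives $1$.
\item For each clause, of type $j$ and with letter $c$, each edge of the set
$\{f^j_{\omega_i}(c)\colon i\mbox{ in the clause}\}$ receives $1$.
\end{itemize}
The length of an edge is $2W$ minus its reward, where $W$ is the largest reward of
an edge. The table answers ``yes'' if some tour of $F$ has reward at least
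$5k|\Pi|+m+q$.

\smallskip
\emph{A ``yes'' is always correct.}
The unit rewards total at most $5k$, so such a tour contains $\Pi$. By (b), it
earns at most $1$ from each variable. The port edges of a clause all use the same
city of its letter, and that letter is an edge of the tour. So the tour also earns
at most $1$ from each clause. Hence it earns exactly $1$ from every variable and
every clause. Make a variable true if the tour contains its edge $g$. For a clause
of type $1$ or $2$, the tour contains the port edge of one of its variables. By
Definition~\ref{def:switch} it then misses the edge $e$ of this variable, which
is therefore true. Likewise, a clause of type $3$ contains a false variable.

\smallskip
\emph{A satisfiable instance gets a ``yes'' with probability at least $0.8$.}
Fix a satisfying assignment, and for each clause fix one variable satisfying it,
its \emph{owner}. Let ${\cal G}$ be the event that the triples of all variables are
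common; it has probability at least $0.9$. On ${\cal G}$, let $A_i$ be a $g$-state
of $\omega_i$ if $i$ is true and an $e$-state otherwise. At each port of this state
we use the letter of the clause if $i$ owns it, and a fresh uniform letter of the
port set if not. If $X\cup A_1\cup\cdots\cup A_m$ is feasible, the table answers
``yes''. Let $\beta$ be the probability that ${\cal G}$ holds and this union is
infeasible. It suffices to show that $\beta\le0.1$.

Put $\rho_i=\rho_g$ for true $i$ and $\rho_i=\rho_e$ for false $i$, and let
$\kappa=L^3/\theta=10kL^6$. We claim that for all $S\subseteq[m]$ and all edge
sets $B_i$,
\begin{equation}\label{eq:spread}
\Pr({\cal G}\mbox{ holds and }A_i=B_i\mbox{ for all }i\in S)
\le\kappa^{|S|}\prod_{i\in S}\rho_i(B_i).
\end{equation}
To see this, prescribe for each $i\in S$ a switch $\omega$ and the one or two port
letters of its state. No clause letter is prescribed twice, as each clause has one
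owner. A clause letter or a fresh letter takes its prescribed value with
probability at most $L/N$. Given all clause letters, on ${\cal G}$ the switches are
independent, and $\omega$ has probability at most $\lambda(\omega)/\theta$. In a
random state, the same data have probability at least $\lambda(\omega)$ times $1/N$
per letter. So we lose a factor of at most $L^2/\theta$ per variable against
independent random states, and (c) gives (\ref{eq:spread}).

Let $\varphi$ be the density, with respect to $\rho_1\times\cdots\times\rho_m$, of
the law of $(A_1,\ldots,A_m)$ restricted to the event defining $\beta$. Draw
$u=r/k$ independent samples from each $\rho_i$. Let $Y$ be the average of $\varphi$
over the $u^m$ ways of choosing one sample for each $i$. Then $\E Y=\beta$. Two
independent uniform choices agree exactly on $S$ with probability at most
$u^{-|S|}$. In that case the expected product of their $\varphi$-values is
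$\E\varphi_S^2$, where $\varphi_S$ is the marginal of $\varphi$ on $S$. It equals
$\beta^2$ for $S=\emptyset$, and is at most $\kappa^{|S|}\beta$ by
(\ref{eq:spread}). As $k\kappa\le u$, we get
\[ \operatorname{Var}Y\le\beta\bigl((1+\kappa/u)^m-1\bigr)\le2\beta k\kappa/u . \]
If the union of $X$ with all the samples is feasible, then $Y=0$. So, if
$\beta>0$, then (c) and Chebyshev's inequality give
$1/L\le\Pr(Y=0)\le2k\kappa/(u\beta)$. Therefore $\beta\le2k\kappa L/u=20/k\le0.1$.

Finally, there are at most $k^{3k+1}$ instances. Hence some $k^2$ tables include,
for every satisfiable instance, one that answers ``yes''. These tables and $X$
form the advice.
\qed

It remains to find the switches. This is where we use the two alternatives
described in the introduction.

\begin{lemma}\label{lem:exist}
There are $L$, $X$ and $\lambda$ satisfying the hypotheses of
Lemma~\ref{lem:switch}.
\end{lemma}
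\proof
Take $\cM$ and $Q_\mu$ from Lemma~\ref{lem:back}. Write $Q_\mu^{st}$,
$Q_\mu^{zst}$ and $Q_\mu^{stw}$ for the projections of $Q_\mu$ to the indicated
coordinates, kept in that order. They are thick.

We define two kinds of switches. From each port set below we delete the letters
that share a city with $P$. These number $O(kn)$, so by thickness at least $N/(2D)$
letters remain. After this deletion Definition~\ref{def:switch} is satisfied:
the port edge, the edge $e$ or $g$ that it has to exclude, and an edge of $P$ are
three different edges at one city. Here we use that all the words in
(\ref{eq:heavy}) have distinct cities. The second part of (a) will be evident.

\smallskip
\emph{Closing switches.}
Draw $\mu$ from $p$ conditioned on $\cM$, and draw $(s,t)$ uniformly from
$Q_\mu^{st}$. Each outcome has probability at most $D^3p(\mu)/N^2$. Put
\[ \begin{array}{l}
P=s\mu\cup t,\qquad e=\mu\to t,\qquad g=t\to s,\\[0.5ex]
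Z^1=\{w\colon(s,t,w)\in Q_\mu^{stw}\},\qquad f^1(w)=w\to t,\\[0.5ex]
Z^2=\{y\colon(s,y)\in Q_\mu^{st}\},\qquad f^2(y)=\mu\to y,\\[0.5ex]
Z^3=\{z\colon(z,s,t)\in Q_\mu^{zst}\},\qquad f^3(z)=z\to s.
\end{array} \]
The set $P\cup\{e,g\}$ is a cycle on $2\ell+4<n$ cities, so it is infeasible.
A random $e$-state is a word $zs\mu t$. By (\ref{eq:heavy}), each outcome has
probability at most $2D^4p(\mu)/N^3\le2D^5p(zs\mu t)$. A random $g$-state is a word
$wts\mu y$, which we call a \emph{splice}. Each splice has probability at most
\begin{equation}\label{eq:splice}
4D^5p(\mu)/N^4 .
\end{equation}
Let $a(i,j)$ be the probability that the union of $i$ splices and $j$ random words,
all independent, is feasible. Put $L_1=k^{111}$ and $r_1=k^4L_1^7=k^{781}$.

\smallskip
\emph{Case 1: $a(r_1,r_1)\ge1/4$.}
Take the closing switches, $X=\emptyset$ and $L=L_1\ge2D^5$. Let $\rho_g$ be the
law of a splice, and $\rho_e$ the law of the first $\ell+3$ letters of a random
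word. Then (a)--(c) hold.

\smallskip
\emph{Case 2: $a(r_1,r_1)<1/4$.}
Put $L_2=k^{980}$, $r_2=k^4L_2^7=k^{6864}$ and $\Delta=4r_2$. As
$r_1+r_1\Delta\le k^{8000}$, Lemma~\ref{lem:free}(i) gives
$a(0,r_1+r_1\Delta)\ge1/2$. We can pass from $(0,r_1+r_1\Delta)$ to $(r_1,r_1)$ in
$r_1$ steps, each of which adds one splice and removes $\Delta$ words. So for some
$i$ and $j$,
\[ a(i,j+\Delta)-a(i+1,j)\ge1/(4r_1). \]
Let $X$ be the union of $i$ splices and $j$ random words. Given $X$, let $\phi(X)$
be the probability that its union with $\Delta$ further random words is feasible.
Let $\psi(X)$ be the probability that its union with one further splice is
infeasible. The difference above equals $\E(\phi+\psi-1)\le\E(\phi\psi)$. We can
therefore fix an $X$ with $\phi(X)\ge1/(4r_1)$ and $\psi(X)\ge1/(4r_1)$.

\emph{Splicing switches.}
Draw a splice $wts\mu y$ conditioned on its union with $X$ being infeasible. By
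(\ref{eq:splice}), each outcome has probability at most $16r_1D^5p(\mu)/N^4$. Put
\[ \begin{array}{l}
P=wt\cup s\cup\mu y,\qquad e=t\to s,\qquad g=s\to\mu,\\[0.5ex]
Z^1=\{z\colon(z,s,y)\in Q_\mu^{zst}\},\qquad f^1(z)=z\to s,\\[0.5ex]
Z^2=\{x\colon(x,t,w)\in Q_\mu^{stw}\},\qquad f^2(x)=t\to x,\\[0.5ex]
Z^3=\{v\colon(v,y)\in Q_\mu^{st}\},\qquad f^3(v)=v\to\mu.
\end{array} \]
Thickness applies because $(s,y)\in Q_\mu^{st}$ and $(s,t,w)\in Q_\mu^{stw}$. The
set $P\cup\{e,g\}$ is the splice itself, so (b) holds.

A random $g$-state is a union $zs\mu y\cup wtx$. By (\ref{eq:heavy}), each outcome
has probability at most
\[ 64r_1D^7p(\mu)/N^6\le64r_1D^9\,p(zs\mu y)\,p(wtx). \]
A random $e$-state is a union $wts\cup v\mu y$. Summing (\ref{eq:heavy}) over the
at least $N/D$ letters $z$ with $(z,v,y)\in Q_\mu^{zst}$ gives
$p(v\mu y)\ge p(\mu)/(D^2N^2)$. So each outcome has probability at most
\[ 32r_1D^6p(\mu)/N^5\le32r_1D^9\,p(wts)\,p(v\mu y). \]
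Let $\rho_g$ and $\rho_e$ be the laws of unions of prefixes, of the corresponding
lengths, of two independent random words. Drawing $r_2$ samples from each uses
$\Delta$ random words. Since $64r_1D^9\le L_2$ and $\phi(X)\ge1/L_2$, properties
(a)--(c) hold with $L=L_2$.
\qed

\smallskip\noindent{\bf The complexity of the reduction.}
For an instance with $m$ variables, take $k$ to be the maximum of $m$ and a
sufficiently large constant, and put $F=\cF_n$. Then $n=k^{25000}$ is polynomial in
$m$. Only the set $X$ and the tables go into the advice; we never compute $F'$ or
decide which case applies. The matrices are symmetric, and their off-diagonal
entries are polynomially bounded integers in $[W,2W]$, so they satisfy the triangle
inequality. If $\pi(1)$ and $\pi(n)$ are the same for all $\pi\in F$, then path
length and tour length differ by a known constant. Lemmas~\ref{lem:switch}
and~\ref{lem:exist} thus give our main result.

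\begin{theorem}\label{thm:tsp}
Let $|\cF_n|\ge n^{(1-10^{-8})n}$ for all large $n$. Then {\sc Search}-$\cF$ for
the TSP is non-uniformly NP-hard, even for symmetric matrices that have
polynomially bounded integer entries and satisfy the triangle inequality. The same
holds for the Path-TSP. In particular, unless
$\mathrm{NP}\subseteq\mathrm{P/poly}$, there is no $\alpha>1-10^{-8}$ for which a
polynomially searchable neighbourhood has $|\cF_n|\ge\lceil\alpha n\rceil!$ for all
large $n$.
\end{theorem}

\section{Summary}\label{sec:sum}

We have shown that size alone can make a neighbourhood hard to search. For the QAP
this happens at size $2^{n^\delta}$, for every $\delta>0$. So the QAP has no
counterpart of the pyramidal tours, and a tractable case with exponentially many
candidate solutions must use the structure of its matrices in the search as well.
For the TSP it happens at size $n^{(1-\varepsilon)n}$. The best possible exponent
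$\alpha$ in the question of Deineko and Woeginger therefore lies between $1/2$ and
$1-10^{-8}$.

We have not determined this exponent. Our argument loses a large power of $k$, and
reaching $1/2$ would require switches whose port sets are much sparser than those
of Lemma~\ref{lem:switch}. It is also open whether the assumption
$\mathrm{NP}\not\subseteq\mathrm{P/poly}$ can be weakened to
$\mathrm{P}\ne\mathrm{NP}$.

\end{document}
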